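# Affine PI Hopf algebras with the Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Couto described the Hopf algebras that are extensions of an affine commutative Hopf algebra by a semisimple and cosemisimple one. We prove a structure theorem that assumes no commutative Hopf subalgebra. A prime affine PI Hopf algebra has the Chevalley property if and only if it is an extension of a twisted commutative algebra by a twisted finite group algebra. Semiprime ones are extensions of a finite-dimensional algebra by a prime one. We also weaken the hypotheses on the finite quotient in the original setting, and settle the two questions that Brown and Couto ask after their theorem.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. A Hopf algebra $H$ is *affine commutative-by-finite* if it is a finite module over an affine commutative normal Hopf subalgebra $A$. We then put $\overline H=H/A^+H$.

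### Previous results

Brown and Couto [BC, Theorems 1.1, 1.2, 7.2] assume that $\overline H$ is semisimple and cosemisimple. For prime $H$ they find a normal left coideal subalgebra $D\supseteq A$ that is a smooth commutative domain. It satisfies $H/D^+H\cong k\Gamma$ for a finite group $\Gamma$, and $\operatorname{PIdeg}H=|\Gamma|$. The adjoint action on $D$ factors through a possibly larger group $\Lambda$. If $H$ is pointed, it is a crossed product of $D$ by $\Gamma$. For general $H$ they ask whether $H$ is (finite-dimensional)-by-(prime crossed product) [BC, Questions 7.4]. This follows a proposal of Lu, Wu and Zhang, who proved a partial version in GK-dimension one [LWZ, Theorem 6.5].

For arbitrary $\overline H$, the main theorem of Brown, Couto and Jahn [BCJ] assumes *orbital semisimplicity*: the largest adjoint-stable ideal inside each maximal ideal of $A$ is semiprime. They knew no example where this fails.

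A Hopf algebra has the *Chevalley property* if tensor products of finite-dimensional simple modules are semisimple. Huang, Mi, Qi and Wu [HMQW] treat affine Hopf algebras that are finite over a *central* Hopf subalgebra, in characteristic zero. They show that a prime one has the Chevalley property exactly when it is commutative.

### New results

Call $H$ *weakly Chevalley* if there is a class $\mathcal C$ of finite-dimensional semisimple modules such that:

- $\mathcal C$ contains $k$ and is closed under isomorphisms, finite direct sums, submodules, tensor products and duals;
- no nonzero element of $H$ kills every member of $\mathcal C$.

Such an $H$ is semiprime. Every semiprime affine PI Hopf algebra with the Chevalley property is weakly Chevalley (§4). Write $Z$ for the centre of $H$.

**Theorem A.** *For a prime affine PI Hopf algebra $H$, the following are equivalent.*

*(a) $H$ is weakly Chevalley.*

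*(b) $H$ has the Chevalley property.*

*(c) There are a Hopf surjection $\pi:H\to K$ with $\dim K<\infty$, a finite group $\Gamma$ of order invertible in $k$, and a tensor equivalence $\omega:K\text{-Mod}\to k\Gamma\text{-Mod}$, such that the adjoint action on $D=H^{\mathrm{co}\,\pi}$ factors through $K$ and the algebra $R=\omega(D)$ is commutative.*

*When these hold, the data can be chosen so that:*

1. *$\ker\pi=D^+H$ is the radical of $Z^+H$;*
2. *$D$ is a domain, and is the socle of the adjoint module;*
3. *$R$ is a smooth affine domain, $\Gamma$ acts faithfully on it, and $Z=R^\Gamma$;*
4. *$\operatorname{PIdeg}H=|\Gamma|$.*

Concretely, (c) says that $K$ is a Drinfeld twist of $k\Gamma$ and that $D$ is the corresponding twist of $R$.

**Theorem B.** *A weakly Chevalley affine PI Hopf algebra $H$ is noetherian, has finite global dimension, and is a finite product of prime rings, each finite over its centre. The minimal prime $Q\subseteq H^+$ is a Hopf ideal, and Theorem A applies to $H/Q$. The algebra $E=H^{\mathrm{co}\,H/Q}$ is finite-dimensional and semisimple, and $Q=E^+H$.*

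The hypotheses of [BC] imply the Chevalley property (Corollary D), and Example 8.1 shows that they are strictly stronger. So Theorem A replaces them by a weaker condition that is also necessary for its conclusion. When $A$ is present, no twist is needed, and the hypotheses on $\overline H$ can be weakened.

**Theorem C.** *Let $A\subseteq H$ be affine commutative-by-finite, with $\overline H$ arbitrary.*

1. *The adjoint action on $A$ factors through a faithful action of a finite group scheme $\Gamma$, where $k\Gamma=\mathcal O(\Gamma)^*$ is a Hopf quotient of $\overline H$. If $\operatorname{char}k=0$ or $\overline H$ is cosemisimple, then $\Gamma$ is an ordinary finite group and orbital semisimplicity holds.*
2. *Suppose $A$ is a domain, and either $\Gamma$ is ordinary or $\overline H$ is semisimple. Then $D=H^{\mathrm{co}\,k\Gamma}$ is the centraliser of $A$. It is a normal Hopf subalgebra, and $H/D^+H\cong k\Gamma$.*
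3. *Suppose $H$ is prime, $A$ is reduced and $\overline H$ is semisimple. Then (2) applies, $D$ is a smooth affine commutative domain, the adjoint action on $D$ factors through $k\Gamma$, and $\operatorname{PIdeg}H=\dim k\Gamma$.*

In particular, in [BC, Theorem 1.1] the algebra $D$ is always a Hopf subalgebra, and $\Lambda=\Gamma$.

**Corollary D.** *Assume that $\overline H$ is semisimple and cosemisimple. Then $H$ has the Chevalley property. In the notation of [BC, Theorem 7.2], $LH=Q_1$ and $\dim E<\infty$. However, $H/LH$ need not be a crossed product of $D/L$ by $\Gamma$.*

This settles both parts of [BC, Questions 7.4].

## 2. Conventions and quoted facts

Modules are left modules unless stated otherwise, and we omit Sweedler summation signs. Write $h\cdot a=h_1aS(h_2)$, and let $H_{\rm ad}$ be the resulting module. Its invariants form $Z$. When $S$ is bijective,
$$ha=(h_1\cdot a)h_2,\qquad ah=h_2\,(S^{-1}(h_1)\cdot a).\tag{2.1}$$

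For a Hopf surjection $\pi:H\to K$, put
$$D=H^{\mathrm{co}\,\pi}=\{h:h_1\otimes\pi(h_2)=h\otimes1\},\qquad D'=\{h:\pi(h_1)\otimes h_2=1\otimes h\}.$$
Then $D$ is an adjoint-stable left coideal subalgebra and $D'$ is a right coideal subalgebra. A bijective antipode interchanges them.

For finite-dimensional $X$, we have $\operatorname{End}_kX=X\otimes X^*$ and
$$\operatorname{Ext}^i_H(M\otimes X,N)\cong\operatorname{Ext}^i_H(M,N\otimes X^*),\qquad \operatorname{Hom}_H(X^*\otimes M,N)\cong\operatorname{Hom}_H(M,X\otimes N).$$
The module $H\otimes X$ is free, and so is $X\otimes H$ if $S$ is bijective.

We use the following known results.

**(F1)** The simple modules of an affine PI algebra have bounded finite dimension. If the algebra is semiprime, they are jointly faithful. In that case, inverting a suitable nonzero central element gives an Azumaya algebra over a regular affine ring. This follows from central polynomials and the Artin–Procesi theorem [MR, Chapter 13], together with generic smoothness.

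**(F2)** An affine noetherian PI Hopf algebra has bijective antipode [Sk1], and its global dimension is $\operatorname{pd}k$ [LL]. If this is finite, the algebra is a finite product of prime rings and is finite over its affine centre (Wu–Zhang and Stafford–Zhang; see [AB, Theorem 20]).

**(F3)** (Müller; see [BG, III.9.2].) Let an algebra be finite over its affine centre. Two simple modules have the same central character if and only if they are joined by a chain of nonsplit extensions between simple modules, taken in either direction.

**(F4)** (Kreimer–Takeuchi; see [Mo, Chapter 8].) If $\dim K<\infty$, then $H$ is finitely generated projective over $D$ on both sides. The map $H\otimes_DH\to H\otimes K$, $h\otimes g\mapsto hg_1\otimes\pi(g_2)$, is bijective. Hence $\ker\pi=D^+H$. If $K$ is an ordinary group algebra, $H$ is strongly graded.

**(F5)** Coideal subalgebras of a semisimple Hopf algebra are semisimple ([Sk2]; see [BC, Proposition 7.1]).

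**(F6)** If a semisimple Hopf algebra $K$ acts on an algebra $T$, then every $T\#K$-module has the same projective dimension over $T\#K$ as over $T$. This is Maschke's theorem for smash products [Mo, §7.4].

**(F7)** Let $K$ be finite-dimensional. A fibre functor $\omega$ on its modules induces a tensor equivalence with the modules of a finite-dimensional Hopf algebra $K_\omega$, and $K$ is a Drinfeld twist of $K_\omega$ [EGNO, §§5.3, 5.14]. Drinfeld twists of finite group algebras are cosemisimple [AEGN].

## 3. Three lemmas

The first is a form of Maschke's theorem.

**Lemma 3.1.** *Let $S$ be bijective, and let $D$ be a left coideal subalgebra such that $H/HD^+$ is a semisimple module. An $H$-module that is semisimple over $D$ is semisimple.*

*Proof.* The map $H\otimes_DM\to M\otimes(H/HD^+)$ given by $h\otimes m\mapsto h_1m\otimes\bar h_2$ is a natural isomorphism. Its inverse is $m\otimes\bar h\mapsto h_2\otimes S^{-1}(h_1)m$. Since $k$ is a summand of $H/HD^+$, the identity functor is a retract of $H\otimes_D-$. So an $H$-epimorphism that splits over $D$ splits over $H$. ∎

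**Lemma 3.2.** *Let $T$ be a finite module over a central affine subalgebra $C$. Let $\mathfrak n\subset T$ be an ideal of codimension one, put $\mathfrak m=\mathfrak n\cap C$, and suppose $T/\mathfrak mT$ is semisimple. Then the $\mathfrak m$-adic completion $\widehat T$ has a central idempotent $f\ne0$ with $\widehat Tf=\widehat Cf$. The kernel of $T\to\widehat Tf$ is $I=\bigcap_r\mathfrak n^r$. In particular $T/I$ is commutative. Moreover $tI=0$ for some $0\ne t\in T$.*

*Proof.* Lift the central idempotent of $T/\mathfrak mT$ belonging to $T/\mathfrak n$ to an idempotent $f\in\widehat T$. Nakayama's lemma gives $f\widehat T(1-f)=(1-f)\widehat Tf=0$ and $\widehat Tf=\widehat Cf$. The ideal $\mathfrak n^r$ is the preimage of
$$\mathfrak n^r\widehat T=\mathfrak m^r\widehat Tf\oplus\widehat T(1-f),$$
which identifies the kernel.

Let $x_1,\dots,x_s$ generate $I$ as a right ideal. The $C$-linear map $T\to T^s$, $t\mapsto(tx_i)$, kills $f$ after completion. By flatness of completion, it is not injective. ∎

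The third lemma adapts Sweedler's classical argument about integrals.

**Lemma 3.3.** *Let $S$ be bijective, and let $Q$ be a Hopf ideal with $Qt=0$ for some $t\neq0$. Then $E=H^{\mathrm{co}\,H/Q}$ is finite-dimensional, and*
$$t_1\otimes xt_2=S(x)t_1\otimes t_2\qquad(x\in E).\tag{3.1}$$

*Proof.* We have $E^+\subseteq Q$ and $\Delta(E)\subseteq H\otimes E$. Hence
$$t_1\otimes xt_2=(S(x_1)\otimes1)\Delta(x_2t)=S(x)t_1\otimes t_2.$$
Let $U$ be the finite-dimensional right coideal generated by $t$. Then $S(E)U\subseteq U$ by (3.1). Some $u\in U$ has $\epsilon(u)=1$, so $1=u_1S(u_2)\in UH$. Thus $S(E)$ acts faithfully on $U$. ∎

## 4. Proof of Theorem B

We include the next lemma for completeness. A more general result is announced in [HTWZ].

**Lemma 4.1.** *A semiprime affine PI Hopf algebra is noetherian.*

*Proof.* Choose a central element $c$ as in (F1), and a simple module $X_0$ with $cX_0\ne0$. Let $n$ bound the dimensions of simple modules. For finite-dimensional $X$, let $I_X$ be the ideal generated by the elements $(\mathrm{id}\otimes f)\Delta(c^{\,n\dim X})$, where $f$ runs over the matrix coefficients of $X$. A simple module $V$ is killed by $I_X$ exactly when $c$ is nilpotent on $V\otimes X$.

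For $X=V^*\otimes X_0$, the module $V\otimes X$ contains $X_0$. So no simple module is killed by all $I_X$, and $I_{X_1}+\dots+I_{X_r}=H$ for some $X_1,\dots,X_r$. Put $X=\bigoplus_{i=1}^r X_i$.

The exact functor $M\mapsto(M\otimes X)[c^{-1}]$ kills no simple module, hence no nonzero module. It sends $H$ to a noetherian $H[c^{-1}]$-module. So $H$ is left noetherian. The same argument applies to $H^{\rm op,cop}$. ∎

By (F2), $S$ is therefore bijective and duals of simple modules are simple. So a semiprime affine PI Hopf algebra with the Chevalley property is weakly Chevalley. This gives (b)⇒(a) in Theorem A.

*For the rest of §§4–5, $H$ is affine PI and weakly Chevalley, with class $\mathcal C$.*

For $0\ne X\in\mathcal C$, evaluation and coevaluation split, so $k$ is a summand of both $X^*\otimes X$ and $X\otimes X^*$. If $X$ is simple, write $X=Y^*$. Then $\operatorname{Hom}_H(Y,X^*)=\operatorname{Hom}_H(k,X^*\otimes X)\neq0$, so $Y\cong X^*$. Thus left and right duals agree on $\mathcal C$, up to isomorphism.

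**Global dimension.** We use the tensoring argument familiar from work of Wu and Zhang on involutory Hopf algebras. Take $c$ as in (F1) and a simple $X\in\mathcal C$ with $cX\ne0$. Then $X$ has finite projective dimension over $H[c^{-1}]$. So it has finite flat dimension, and hence finite projective dimension, over the noetherian ring $H$. The same then holds for $X\otimes X^*$ and its summand $k$. By (F2), the first sentence of Theorem B follows.

Applying (F1) to each prime factor, we now take $c\in Z$ to be a *regular* element with $H[c^{-1}]$ Azumaya. Call a simple module $X$ *generic* if $cX\ne0$. In that case $H/\mathfrak m_XH=\operatorname{End}_kX$, where $\mathfrak m_X=\operatorname{Ann}_ZX$.

**Lemma 4.2.** *Let $V,W$ be simple with $V\in\mathcal C$. If $\operatorname{Ext}^1(V,W)\ne0$ or $\operatorname{Ext}^1(W,V)\neq0$, then $W\in\mathcal C$.*

*Proof.* By duality we may assume $\operatorname{Ext}^1(V,W)\ne0$. The element $c$ acts injectively on the free module $V\otimes H$. So the image of $\Delta(c)$ in $\operatorname{End}_k(V)\otimes H$ becomes invertible after inverting some regular $c'\in Z$.

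Choose a simple $X\in\mathcal C$ with $c'X\ne0$. Then $V\otimes X$ is a sum of generic simple members of $\mathcal C$. Also
$$\operatorname{Ext}^1(V\otimes X,W\otimes X)=\operatorname{Ext}^1(V,W\otimes X\otimes X^*)\ne0.$$
So for some simple summand $Y$ of $V\otimes X$, the $\mathfrak m_Y$-primary summand of $W\otimes X$ is nonzero. Its only composition factor is $Y$. Hence $\operatorname{Hom}_H(W\otimes X,Y)\ne0$, and $W$ embeds in $Y\otimes X^*\in\mathcal C$. ∎

**Proposition 4.3.** *The radical $J$ of $Z^+H$ is a Hopf ideal. All finite-dimensional modules of the semisimple Hopf algebra $K=H/J$ lie in $\mathcal C$. For $\pi:H\to K$, we have $Z\subseteq D\cap D'$.*

*Proof.* Let $\mathcal T$ consist of those $V\in\mathcal C$ for which $z_1v\otimes z_2=v\otimes z$ for all $z\in Z$ and $v\in V$. This class contains $k$, is closed under sums, submodules and tensor products, and is killed by $Z^+$. So it is the class of finite-dimensional modules of a finite-dimensional semisimple quotient bialgebra $q:H\to K_0$.

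The map $q$ is convolution invertible and lies in the finite-dimensional subalgebra $\operatorname{Hom}_k(K_0,K_0)$ of $\operatorname{Hom}_k(H,K_0)$. Its inverse $qS$ therefore lies there too. Thus $\ker q$ is a Hopf ideal, and $\mathcal T$ is closed under duals.

Let $\mathcal L$ be the set of isomorphism classes of simple modules $L$ with $\operatorname{Ext}^1(k,L)\ne0$. By Lemma 4.2, $\mathcal L\subseteq\mathcal C$. For simple $X,Y\in\mathcal C$, the module $Y\otimes X^*$ is semisimple and $\operatorname{Ext}^1(X,Y)=\operatorname{Ext}^1(k,Y\otimes X^*)$. Hence
$$\operatorname{Ext}^1(X,Y)\ne0\iff Y\text{ is a summand of }L\otimes X\text{ for some }L\in\mathcal L.\tag{4.1}$$
In particular, $Z$ acts on the semisimple module $L\otimes X$ by the central character of $X$. Since $\mathcal C$ is faithful, this says that $\mathcal L\subseteq\mathcal T$.

Now let $X,Y$ be simple with $\operatorname{Ext}^1(X,Y)\ne0$, and suppose one of them lies in $\mathcal T$. Both lie in $\mathcal C$ by Lemma 4.2. By (4.1), $Y\subseteq L\otimes X$ and $X\subseteq L^*\otimes Y$ for some $L\in\mathcal T$. So both lie in $\mathcal T$.

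By (F3), $\mathcal T$ contains every simple module killed by $Z^+$. Thus $K_0=K$ and $Z\subseteq D'$. Applying $S$ gives $Z\subseteq D$. ∎

**End of the proof of Theorem B.** Let $e$ be the primitive central idempotent with $\epsilon(e)=1$, so that $Q=(1-e)H$. A power of $J$ lies in $Z^+H$, and $eH$ is finite and torsion-free over the domain $eZ$. Krull's intersection theorem gives
$$Q=\bigcap_rJ^r.\tag{4.2}$$
The intersection of the powers of a Hopf ideal is a Hopf ideal, so $Q$ is one. The members of $\mathcal C$ killed by $Q$ show that $H/Q$ is weakly Chevalley. Lemma 3.3, with $t=e$, gives $\dim E<\infty$.

Let $X,Y\in\mathcal C$ be simple, with $eY=Y$. If $eX=X$, then $e$ acts as the identity on $X\otimes Y$. If $eX=0$, then $e$ kills $X\otimes Y$, because a simple summand $W$ with $eW=W$ would give $X\subseteq W\otimes Y^*$. By faithfulness, $\Delta(e)(1\otimes e)=e\otimes e$. Thus $e\in E$, and so $Q=E^+H$.

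Since $S(e)=e$, we have $\Delta(e)\in S(E)\otimes E$. By (3.1), $e_2\otimes S^{-1}(e_1)\in E\otimes E$ is a separability element. So $E$ is semisimple. ∎

## 5. Theorem A: (a) implies (c)

Now assume also that $H$ is prime, and keep $J,K,D,D'$ from Proposition 4.3. By (4.2), $\bigcap_r J^r=0$.

### Step 1. $D$ is the socle of $H_{\rm ad}$, and $J\cdot D=0$

Put $N=\{a\in H:J\cdot a=0\}$. This is an adjoint-stable subalgebra containing $Z$. We show that $N$ is the socle and that $N=D$.

*$N$ is the socle.* It is semisimple because $K$ is. Conversely, a simple submodule of $H_{\rm ad}$ embeds in the adjoint module $H/J^r$ for some $r$. By left multiplication, this module embeds in $M\otimes M^*$, where $M$ is the left regular module of $H/J^r$. All composition factors of $M\otimes M^*$ are $K$-modules, so the given simple submodule lies in $N$.

*$N$ is a left coideal.* For $X\in\mathcal C$, the map
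$$H_{\rm ad}\otimes X\to X\otimes H_{\rm ad},\qquad a\otimes x\mapsto a_1x\otimes a_2,$$
is $H$-linear. The module $N\otimes X$ is a sum of simple modules $Y\in\mathcal C$. A map $Y\to X\otimes H_{\rm ad}$ corresponds to a map $X^*\otimes Y\to H_{\rm ad}$. The image of the latter is semisimple, hence lies in $N$. So $N\otimes X$ maps into $X\otimes N$. Faithfulness of $\mathcal C$ gives $\Delta(N)\subseteq H\otimes N$.

*$N\subseteq D$.* The algebra $P=\pi(N)$ is semisimple by (F5), so $P^+=Pf=fP$ for an idempotent $f\in P^+$. By (2.1), $Kf=fK$. Hence $f$ is central in $K$, and so is adjoint-invariant. Since $N$ is a semisimple module, the invariants of $P$ are $\pi(Z)=k$. Thus $f=0$ and $\pi(N)=k$. As $N$ is a left coideal, $N\subseteq D$.

*$J=N^+H$.* By (2.1), $N^+H$ is an ideal, and $Z^+H\subseteq N^+H\subseteq J$. Put $V=H/N^+H$, and take a generic simple $X\in\mathcal C$. Since $\Delta(Z)\subseteq H\otimes N$, the module $X\otimes V$ is killed by $\mathfrak m_X$. It is therefore a sum of copies of $X$. So $V$, being a summand of $X^*\otimes X\otimes V\in\mathcal C$, is semisimple. This gives $J\subseteq N^+H$.

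*$D\subseteq N$.* For $d\in D'$ and $a\in N$, we have $da=(d_1\cdot a)d_2=ad$. Applying $S$ shows that $S(N)$ commutes with $D$. Since $S(N)$ is a right coideal, for $y\in S(N)$ and $d\in D$ we get
$$y\cdot d=d\,y_1S(y_2)=\epsilon(y)d.$$
So $J=S(J)=H\,S(N^+)$ kills $D$. Hence $D=N$.

### Step 2. The generic fibre of $D$

For a generic simple module $X$, put $B=\{f\in\operatorname{End}_kX:J\cdot f=0\}$. We claim that the action on $X$ induces an isomorphism
$$D/\mathfrak m_XD\cong B,\qquad\text{and that}\qquad\dim B=\dim K.\tag{5.1}$$

Let $V$ be a finite-dimensional $K$-module. Give $V\otimes H$ the diagonal left action and right multiplication on $H$. For any $H$-bimodule $M$,
$$\operatorname{Hom}_H(V,M_{\rm ad})=\operatorname{Hom}_{H\text{-}H}(V\otimes H,M).$$
Since $Z\subseteq D'$, the bimodule $V\otimes H$ is a module over $H\otimes_ZH^{\rm op}$. After localising at $\mathfrak m_X$, this algebra is separable over the localised centre, and $V\otimes H$ is projective over that centre. So $V\otimes H$ becomes a finitely generated projective module, and Hom out of it commutes with reduction modulo $\mathfrak m_X$. By Step 1,
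$$\operatorname{Hom}_H(V,D)\otimes_ZZ/\mathfrak m_X\cong\operatorname{Hom}_H(V,B)=\operatorname{Hom}_H(V\otimes X,X).$$
The module $V\otimes X$ is killed by $\mathfrak m_X$, so it is isomorphic to $X^{\dim V}$. The last space therefore has dimension $\dim V$. Summing over isotypic components proves (5.1). In particular $\operatorname{rank}_ZD=\dim K$.

### Step 3. The twist

Fix a generic simple $X\in\mathcal C$, and write $\mathfrak m=\mathfrak m_X$. For a $K$-module $V$, put
$$\omega(V)=\operatorname{Hom}_H(X,V\otimes X).$$
Evaluation $\omega(V)\otimes X\to V\otimes X$ is bijective. Hence the maps
$$\omega(V)\otimes\omega(W)\to\omega(V\otimes W),\qquad f\otimes g\mapsto(1_V\otimes g)f,$$
are bijective, and they make $\omega$ a fibre functor. By (F7) it is a tensor equivalence onto the modules of a semisimple Hopf algebra $K_\omega$ of dimension $\dim K$.

Thus $R=\omega(D)$ is a $K_\omega$-module algebra. Its invariants form the central subalgebra $Z$, and $R/\mathfrak mR=\omega(B)$. As a linear functor, $\omega$ is isomorphic to the forgetful functor. So $R\cong D$ as $Z$-modules, and $R$ is finite and torsion-free over $Z$.

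Composition with the action map $B\otimes X\to X$ defines an algebra homomorphism $\chi:\omega(B)\to\operatorname{End}_HX=k$. For a nonzero submodule $V\subseteq B$, the map $V\otimes X\to X$ is nonzero, so $\chi(\omega(V))\ne0$. Hence the equivariant algebra map $r\mapsto(a\mapsto\chi(ar))$ from $\omega(B)$ to $K_\omega^*$ is injective. By (5.1),
$$R/\mathfrak mR=\omega(B)\cong K_\omega^*.\tag{5.2}$$

### Step 4. $\omega(B)$ is semisimple

Let $\mu$ be the multiplication of $\operatorname{End}_kX$. Give $\mathcal A=\operatorname{Hom}_H(X,\operatorname{End}_k(X)\otimes X)$ the product $f*g=(\mu\otimes1)(1\otimes g)f$. It contains $\omega(B)$ as a subalgebra.

The algebra $\mathcal A^{\rm op}$ consists of the $H$-linear endomorphisms of the free $\operatorname{End}_k(X)$-module
$$\operatorname{End}_k(X)\otimes X=X\otimes(X^*\otimes X).$$
These are the maps $1_X\otimes\varphi$ with $\varphi\in\operatorname{End}_H(X^*\otimes X)$. Since $X^*\otimes X\in\mathcal C$, the algebra $\mathcal A$ is semisimple.

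Write $\operatorname{End}_kX=B\oplus B'$, where $B'$ is the sum of the simple submodules not killed by $Z^+$. Since $Z\subseteq D\cap D'$, tensoring with a $K$-module on either side preserves central characters. So $BB'+B'B\subseteq B'$. Projection onto $B$ therefore induces an $\omega(B)$-bimodule projection $p:\mathcal A\to\omega(B)$.

For $r\in\omega(B)$, choose $a\in\mathcal A$ with $r=r*a*r$. Then $r=r*p(a)*r$. Thus $\omega(B)$ is von Neumann regular and finite-dimensional, hence semisimple.

### Step 5. $D$ and $R$ are domains

By (F4), $\operatorname{pd}_Dk\le\operatorname{pd}_Hk<\infty$. The equivalence $\omega$ identifies $D\#K$-modules with $R\#K_\omega$-modules. So (F6) gives $\operatorname{pd}_Rk<\infty$, where $k=R/R^+$ and $R^+=\omega(D^+)$.

Localise at the maximal ideal $Z^+$ of $Z$. Since $D^+\subseteq J$, the elements of $1+D^+_{Z^+}$ are units of $H_{Z^+}$, and their inverses are again coinvariant. So $D_{Z^+}$ is local, and $(D^+)^s\subseteq Z^+D$ for some $s$. Applying $\omega$ gives $(R^+)^s\subseteq Z^+R$. So $R_{Z^+}$ is local too.

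Let $T$ be either of these noetherian local rings. Its residue field has finite projective dimension, so every finitely generated right $T$-module has a finite minimal free resolution. The rank of such a module over $Z_{Z^+}$ is therefore a multiple of the rank of $T$.

For $0\ne x\in T$, the module $xT$ has positive rank, hence full rank. So the right annihilator of $x$ has rank zero, and is zero. Thus $T$ is a domain, and so are $D$ and $R$.

### Step 6. Conclusion

Apply Lemma 3.2 to $R$ and the kernel of $R\to\omega(B)\xrightarrow{\chi}k$. Step 4 supplies the hypothesis. Since $R$ is a domain, the ideal $I$ in that lemma is zero. So $R$ is commutative.

By (5.2), $K_\omega^*$ is commutative and semisimple. Hence $K_\omega=k\Gamma$ for a finite group $\Gamma$. Its order is invertible in $k$ because $K_\omega$ is semisimple. By (5.2), $\Gamma$ acts faithfully on $R$. Also $R^\Gamma=Z$, and $R$ is affine because it is finite over $Z$.

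By (F7), $K$ is cosemisimple, so $D$ is a $D$-bimodule summand of $H$. With (F4), this gives $\operatorname{gldim}D\le\operatorname{gldim}H$ [MR, 7.2.8]. By (F6), every $R\#k\Gamma$-module then has finite projective dimension over $R$. For a maximal ideal $\mathfrak p$ of $R$, the module $R/\mathfrak p$ is a summand of $R/\bigcap_\gamma\gamma\mathfrak p$. So $R$ is regular, hence smooth.

Finally, let $F=\operatorname{Frac}Z$. Then $D_F$ is a division algebra of dimension $|\Gamma|$ over $F$, by Steps 2 and 5. By (F4), $[H_F:D_F]=|\Gamma|$. Thus $\dim_FH_F=|\Gamma|^2$, that is, $\operatorname{PIdeg}H=|\Gamma|$. ∎

## 6. Theorem A: (c) implies (b)

Assume (c). The antipode is bijective by Lemma 4.1 and (F2). We have $\ker\pi=HD^+$ by (F4) and (2.1), so Lemma 3.1 applies to $D$.

The $K$-stable ideals of $D$ correspond under $\omega$ to the $\Gamma$-stable ideals of $R$, compatibly with products. For such an ideal $I$, let $\sqrt I$ be the one corresponding to the radical of $\omega(I)$. It is nilpotent modulo $I$.

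Let $X,Y$ be simple $H$-modules. By (2.1), $\sqrt{\operatorname{Ann}_DY}\,Y$ is an $H$-submodule of $Y$. It is proper by nilpotence, hence zero. So, for $B=D/\operatorname{Ann}_DY$, the algebra $\omega(B)$ is a product of copies of $k$. Its primitive idempotents $e_i$ give a $\Gamma$-invariant separability element $\sum e_i\otimes e_i$. Therefore $B$ has a $K$-invariant separability element. In particular $Y$ is semisimple over $D$, and likewise so is $X$.

Let $M=X\otimes B$, where $H$ acts on $B$ by the adjoint action. The subalgebra $D$ acts on $M$ through the first factor only. So $M$ is a semisimple $H$-module, by Lemma 3.1.

Now regard $M$ as an object of the category $\mathcal M$ of right $B$-modules in $H$-Mod. The invariant separability element makes each object $M'$ of $\mathcal M$ a natural retract of $M'\otimes B$. So epimorphisms in $\mathcal M$ that split over $H$ also split in $\mathcal M$. Hence $M$ is semisimple in $\mathcal M$.

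Define a second action of $D$ on $M$ by
$$d\star(x\otimes b)=d_1x\otimes\bar d_2b.$$
It commutes with the right $B$-action, and its annihilator is $I=\operatorname{Ann}_D(X\otimes Y)$. Direct calculation using (2.1) gives
$$d\star m=(d_1m)\,\bar d_2,\qquad h(d\star m)=(h_1\cdot d)\star(h_2m).$$

Let $M'\subseteq M$ be a simple subobject in $\mathcal M$. By the first formula, $M'$ is stable under $\star$. By the second, $\sqrt I\star M'$ is a subobject of $M'$. It is proper by nilpotence, hence zero. Thus $\sqrt I\star M=0$, and so $\sqrt I=I$.

As above, it follows that $D/I$ is separable. So $X\otimes Y$ is semisimple over $D$, and hence over $H$. This completes the proof of Theorem A. ∎

## 7. The commutative-by-finite case

Here $S$ is bijective, and $H$ is projective over $A$ when $A$ is reduced [BC, Theorem 2.3].

### Proof of Theorem C

**(1)** Let $a\in A$ and $h\in H$. Apply $\Delta$ to $h\cdot a\in A$ and project the first factor to $\overline H$. This gives $\overline{h_1S(h_3)}\otimes h_2\cdot a=1\otimes h\cdot a$, and therefore
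$$\bar h_1\otimes h_2\cdot a=\bar h_2\otimes h_1\cdot a.$$
(This is a form of a compatibility condition familiar from the theory of Hopf algebra extensions.)

So the matrix coefficients of the action on $A$ are central in $\overline H^{\,*}$. They span a subcoalgebra, and hence generate a commutative Hopf subalgebra $\mathcal O(\Gamma)$. The action factors through $k\Gamma$, and $\Gamma$ acts faithfully by construction.

In characteristic zero, $\mathcal O(\Gamma)$ is reduced by Cartier's theorem. If $\overline H$ is cosemisimple, $\mathcal O(\Gamma)$ is reduced because it is central in a semisimple algebra. In either case $\Gamma$ is an ordinary group. The largest stable ideal in a maximal ideal $\mathfrak m$ is then $\bigcap_\gamma\gamma\mathfrak m$, which is semiprime.

**(2)** We first find a point of $\operatorname{Spec}A$ with trivial scheme-theoretic stabiliser. Since $A$ is a domain, a general point is fixed by no nonidentity element of $\Gamma(k)$. This suffices if $\Gamma$ is ordinary.

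If $\overline H$ is semisimple, so is $k\Gamma$. Then $\Gamma^\circ$ is diagonalisable by Nagata's theorem [DG, IV.3.3.6]. By faithfulness, $A$ has finitely many weight vectors whose weights generate the character group of $\Gamma^\circ$. None of them vanishes at a general point, so such a point has trivial stabiliser.

The commutative algebra $A\otimes\mathcal O(\Gamma)$ acts on $H$ by $(a\otimes f)h=a\,f(h_1)h_2$. Let $\delta:A\to A\otimes\mathcal O(\Gamma)$ be the coaction. By (2.1), $\delta(a)h=ha$. Hence the centraliser $C_H(A)$ is the set of elements killed by the ideal
$$\mathfrak a=(\delta(a)-a\otimes1:a\in A).$$
Similarly, $D'$ is the set of elements killed by $\mathfrak b=A\otimes\mathcal O(\Gamma)^+$, and $\mathfrak b\supseteq\mathfrak a$.

The ideal $\mathfrak a$ defines the stabiliser scheme. So the fibre of the finite $A$-module $\mathfrak b/\mathfrak a$ at a point is the augmentation ideal of the coordinate ring of its stabiliser. One fibre vanishes, so $\mathfrak b/\mathfrak a$ is torsion. Since $H$ is torsion-free over $A$, we get $C_H(A)=D'$.

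The centraliser is $S$-stable, so $D=D'$. Thus $D$ is both a left and a right coideal. It is therefore a Hopf subalgebra, and it is normal. Finally $H/D^+H\cong k\Gamma$ by (F4).

**(3)** The algebra $A$ is a domain by [BC, Proposition 5.6(5)], so (2) applies. By (F4), $H$ is flat over its Hopf subalgebra $D$, hence faithfully flat [MW, Corollary 2.9]. So $D/A^+D$ embeds in $\overline H$, and is semisimple by (F5).

Apply Lemma 3.2 to the central subalgebra $A\subseteq D$ and the ideal $D^+$. The ideal $I=\bigcap_r(D^+)^r$ is adjoint-stable, and $tI=0$ for some $t\ne0$. By (2.1), $tHI=tIH=0$. Since $H$ is prime, $I=0$.

Thus $D$ embeds in $\widehat Df=\widehat Af$. Since $D$ is projective over $A$, this is a nonzero cyclic projective module over the regular local ring $\widehat A$. So $\widehat Af\cong\widehat A$. Hence $D$ is an affine commutative Hopf domain, and is therefore smooth.

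A commutative Hopf algebra acts trivially on itself by the adjoint action. So the action of $H$ on $D$ factors through $H/HD^+=k\Gamma$.

Finally, $D\subseteq C_H(D)\subseteq C_H(A)=D$. So, with $F=\operatorname{Frac}Z$, the field $D_F$ is self-centralising in the central simple algebra $H_F$. Therefore $\operatorname{PIdeg}H=[H_F:D_F]=\dim k\Gamma$, by (F4). ∎

### Proof of Corollary D

By Theorem C(1), $H$ acts on $A$ through an ordinary finite group. Let $V$ be a simple $H$-module. The radical of $\operatorname{Ann}_AV$ is adjoint-stable, so it kills $V$ by (2.1) and nilpotence. Thus $V$ is a sum of one-dimensional $A$-modules. The same holds for a tensor product of two simple modules, which is then semisimple by Lemma 3.1.

For the remaining assertions, we use the notation and the following facts from [BC, Theorem 7.2]:

- $P\subseteq A^+$ and $Q_1\subseteq H^+$ are minimal primes of $A$ and $H$;
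- the right adjoint action on $A/P$ is a faithful action of a finite group $\Gamma$, and $D=H^{\mathrm{co}\,k\Gamma}$;
- $L$ is an ideal of $D$ such that $D/L$ is a commutative domain containing $A/P$;
- $LH\subseteq Q_1$ is a Hopf ideal, and $E=H^{\mathrm{co}\,H/LH}$.

By (F4), $H/LH$ is strongly $\Gamma$-graded, with identity component $D/L$. Its components are invertible bimodules, hence torsion-free over $D/L$. For $h$ of degree $\gamma$ and $a\in A/P$, we have $ah=ha^\gamma$.

In a nonzero ideal of $H/LH$, choose a nonzero element $x=\sum x_\gamma$ with support of minimal size. By strong grading we may assume that its identity component is nonzero. For $a\in A/P$, the element
$$ax-xa=\sum_\gamma x_\gamma(a^\gamma-a)$$
has smaller support, so it vanishes. Faithfulness of the action gives $x\in D/L$.

So every nonzero ideal meets the domain $D/L$ nontrivially, and $H/LH$ is prime. Hence $LH=Q_1$.

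The algebra $H$ has a quasi-Frobenius quotient ring, so the minimal prime $Q_1$ has nonzero annihilator on either side [BC, proof of Proposition 5.6(4)]. Lemma 3.3 gives $\dim E<\infty$. The last assertion is Example 8.2. ∎

## 8. Examples

**8.1. Compact quantum groups.** Let $H$ be the Hopf $*$-algebra of a compact matrix quantum group with $S^2=\mathrm{id}$, and suppose $H$ is PI. Its enveloping $C^*$-algebra satisfies the same identities, so the finite-dimensional $*$-representations are jointly faithful. They are semisimple and closed under tensor products and duals. Hence $H$ is weakly Chevalley, and Theorems A and B apply. For the PI case, this gives a structure theorem of the kind sought by Banica and Chirvasitu [BCh] as a quantum analogue of Thoma's theorem.

For instance, take the quantum permutation group $S_4^+$, which is singled out in [BCh]. Its Hopf algebra $H$ is the twist of $\mathcal O(SO_3)$ by a nondegenerate cocycle $\sigma$ on the dual of the Klein four-subgroup $V_4$ [BB]. As an algebra, $H$ is the $\widehat V_4\times\widehat V_4$-graded domain $\mathcal O(SO_3)$ twisted by $\sigma\otimes\sigma^{-1}$.

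All degrees occur, since $SO_3$ has trivial centre. So the centre of $H$ is the degree-zero part. This is a domain over which $H$ is finite of rank $16$. By Theorem B, $H$ is prime and noetherian of finite global dimension, and Theorem A holds with $|\Gamma|=4$.

Cocycle twisting preserves the lattice of Hopf subalgebras, and $SO_3$ is simple. So the only Hopf subalgebras of $H$ are $\mathbb C$ and $H$, and $H$ is not commutative-by-finite. This also answers [BC, Question 3.3] in the negative: a regular affine noetherian PI Hopf algebra need not be commutative-by-finite.

**8.2. No crossed product.** Let $\operatorname{char}k\ne2$ and $H=\mathcal O_{-1}(SL_2)$. It has generators $a,b,c,d$. The elements $a,d$ anticommute with $b,c$, and
$$ad=da,\qquad bc=cb,\qquad ad+bc=1.$$
The even part $A$ is a commutative normal Hopf subalgebra, and $\overline H=k[\mathbb Z/2]$.

For the degree filtration, $\operatorname{gr}H$ is a twist of the domain $k[a,b,c,d]/(ad+bc)$ by a cocycle on $\mathbb Z^2$. So $\operatorname{gr}H$ is a domain. Thus $H$ is a domain whose units are scalars.

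In [BC, Theorem 7.2] we therefore have $L=0$. Since $H$ is not commutative, $\Gamma=\mathbb Z/2$ and $D=A$. A crossed product of $D$ by $\Gamma$ is generated by $D$ and units, so $H$ is not one.

**8.3. Group schemes are needed.** In characteristic $p$, let $H$ be generated by primitive elements $x,y$ with $[y,x]=x$ and $y^p=y$. Put $A=k[x]$. Letting $y$ act on $k[x]$ as $x\,d/dx$ exhibits $H$ as an order in $M_p(k(x^p))$, so $H$ is prime.

The quotient $\overline H=k[y]/(y^p-y)$ is semisimple but not cosemisimple. Theorem C(3) applies with $\Gamma=\mu_p$. The largest stable ideal in $(x-1)$ is $(x-1)^p$. So orbital semisimplicity, which always holds in characteristic zero, can fail in every positive characteristic.
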